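# Identifying Continuous Spillover Effects without a Model of Treatment Choice: A Reweighting Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an outcome that depends on a weighted average of the continuous, self-selected treatments of $d$ peers. Control function methods identify the response to this exposure by restricting how treatments are chosen. We let each peer react to her instrument in an arbitrary way. When an agent is weighted by a first-stage estimate computed from her own peers, her exposure behaves as if it had been assigned uniformly at random. This identifies the average response up to $O(d^{-\beta})$ for $\beta$-smooth outcomes, even with binary instruments, and up to $O(e^{-cd})$ when treatments have a continuous component. Both orders are sharp. In the second case, a kernel estimator attains the one-dimensional minimax rate once $d$ is logarithmic in the sample size. The estimator keeps a causal interpretation when the exposure mapping is wrong and take-up is subject to local interference.

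## 1 Introduction

Many policy questions concern how an outcome responds to the amount of a treatment taken by others. Since people choose their own treatment levels, and peers share unobserved traits, this exposure is endogenous. Hoshino (2021) showed that it can be handled with a scalar control variable. His argument requires an additive treatment equation with a scalar unobservable and a known exposure mapping. It also requires either instruments with rich support or a semiparametric outcome model. He left open what can be learned about continuous treatments when the exposure mapping is unknown or misspecified.

The restriction on treatment choice is the hardest to defend. It excludes a tutoring voucher that raises some students' hours, leaves others unaffected, and lowers the hours of a few. Yet restrictions of this kind underlie the whole control function literature (Imbens and Newey, 2009; D'Haultfœuille and Février, 2015; Torgovitsky, 2015). Kasy (2011) showed that control functions generally do not exist when first-stage heterogeneity is multidimensional. Kasy (2014) proposed to use monotonicity in the instrument instead, but his theorem turned out to need a further restriction on heterogeneity (Hoderlein et al., 2017).

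Work on spillovers with noncompliance faces the same obstacle. Kang and Imbens (2016), Imai et al. (2021), and Hoshino and Yanagi (2024) study intention-to-treat and complier effects of binary treatments. Vazquez-Bare (2023) obtains point identification under one-sided noncompliance. Chen and Sasaki (2025) and Wu (2025) identify marginal effects using continuous instruments and one scalar selection unobservable per agent. The closest work is DiTraglia et al. (2023), from whom we take the idea of learning about an agent's first stage from her peers. They assume a binary treatment, one-sided noncompliance, and outcomes that are linear in finitely many known functions of the exposure.

We show that the spillover response can be recovered with no model of individual treatment choice. As the share of encouraged peers rises, an agent's exposure moves through an interval at a speed that is specific to her. Agents whose exposure moves slowly are over-represented at each level they pass, and multiplying by the speed undoes this selection. The same change of variables lies behind Kasy (2014). With a single treatment the speed is unobserved. With a spillover it can be estimated for each agent by comparing her encouraged and unencouraged peers.

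This estimate has noise of order $d^{-1/2}$ and is correlated with the exposure, so one would expect an incidental-parameter bias of order $1/d$. Our main finding is that the bias terms of every order in $1/d$ cancel. What remains comes from the granularity of the exposure, and it is exponentially small when treatments have a continuous component.

We obtain four results. *First*, we identify the average spillover response up to these errors, without separability, scalar heterogeneity, individual monotonicity, or continuous instruments. *Second*, we prove that no method can improve their orders. In particular, exact identification can fail for every finite $d$. *Third*, we give an estimator for a single network with arbitrarily dependent unobservables, together with minimax lower bounds. *Fourth*, we answer Hoshino's question by showing what the estimator recovers when outcomes are unrestricted.

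**Paper organization:** Section 2 contains the model and the identification results. Section 3 treats estimation. Section 4 removes the exposure restriction and allows interference in take-up. Section 5 discusses what remains open. All proofs are in the appendices.

**Notation:** The letters $c$ and $C$ denote positive constants that may change from line to line. They depend only on the kernel and on the constants $A,\kappa,\eta,\beta,L,b$ introduced below. We write $g_h(x)=g(x/h)/h$, and $\mathrm i$ is the imaginary unit. With $k=\lceil\beta\rceil-1$, the class $\mathcal H(\beta,L)$ consists of the functions on $[0,1]$ whose derivatives of orders $0,\dots,k$ are bounded by $L$ and whose $k$-th derivative is $(\beta-k)$-Hölder with constant $L$.

## 2 Nonparametric Identification

We observe the outcomes of agents $i=1,\dots,N$, who belong to a network that may have further members. Agent $i$ has a reference group $\mathcal P_i$ of size $d_i$ that excludes herself, and $d=\min_i d_i$. Each member $j$ has an instrument $Z_j$, which may be discrete or continuous. The model is

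$$
T_j=t_j(Z_j)\in[0,1],\qquad S_i=\sum_{j\in\mathcal P_i}a_{ij}T_j,\qquad Y_i=y_i(T_i,S_i), \tag{2.1}
$$

where the weights $a_{ij}>0$ are known and sum to one over $\mathcal P_i$.

The measurable functions $t_j$ and $y_i$ are unknown. We treat them and the network as nonrandom. This amounts to conditioning on all covariates and unobservables, and assuming that the instruments are independent of the unobservables given the covariates and the network. Any dependence among treatment choices, outcome responses, and links is therefore allowed.

Let $J_i=\{i\}\cup\mathcal P_i$. For each peer $j$, the researcher picks two densities $\nu_j^0$ and $\nu_j^1$ for $Z_j$, representing low and high encouragement. For the agent's own instrument she picks one density, $\nu_i^0=\nu_i^1=\nu_i$. These choices may depend on $i$. For $\tau\in[0,1]$, define

$$
\nu_j^\tau=(1-\tau)\nu_j^0+\tau\nu_j^1,\qquad
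\nu^\tau(z)=\prod_{j\in J_i}\nu_j^\tau(z_j),\qquad
q_i(z)=\int_0^1\nu^\tau(z)\,d\tau .
$$

Write $\mathbb E_\tau$ for expectation under $\nu^\tau$, and let $m_{i,0}=\mathbb E_0S_i$ and $m_{i,1}=\mathbb E_1S_i$. Our target is the average spillover response

$$
\theta(s)=\frac1N\sum_{i=1}^N\theta_i(s),\qquad \theta_i(s)=\int y_i(t_i(z),s)\,\nu_i(z)\,dz .
$$

It is the mean outcome when every exposure is set to $s$ and own instruments follow a fixed distribution.

**Assumption 2.1.** **(i)** The density $\pi_i$ of $Z_{J_i}$ is known and is positive wherever $q_i$ is. **(ii)** For some $\kappa\in(0,1]$, we have $\kappa\nu_j^0\le\nu_j^1\le\nu_j^0/\kappa$ for all $j$.

**Assumption 2.2.** For all $i$: **(i)** $a_{ij}\le A/d_i$ for all $j$; **(ii)** $m_{i,1}-m_{i,0}\ge2\eta>0$; and **(iii)** $y_i(t,\cdot)\in\mathcal H(\beta,L)$ for all $t$.

Assumption 2.1 does not require the instruments to be drawn from $q_i$. For example, independent fair coin flips satisfy it. Assumption 2.2(i) says that no peer dominates the exposure. Assumption 2.2(ii) is a relevance condition on the reference group as a whole. Individual peers may ignore or defy their instruments.

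The weight is

$$
W_i=\frac{1}{\pi_i(Z_{J_i})}\int_0^1\nu^\tau(Z_{J_i})B_i^\tau\,d\tau,\qquad
B_i^\tau=\sum_{j\in\mathcal P_i}a_{ij}T_j\ell_j^\tau,\qquad
\ell_j^\tau=\frac{\nu_j^1(Z_j)-\nu_j^0(Z_j)}{\nu_j^\tau(Z_j)} . \tag{2.2}
$$

It is computed from observed treatments and instruments alone. Suppose, for instance, that the weights are equal and the reference densities are Bernoulli with probabilities $p_0<p_1$. With $p=p_0+\tau(p_1-p_0)$,

$$
B_i^\tau=\frac{p_1-p_0}{d_i}\sum_{j\in\mathcal P_i}\left[\frac{T_jZ_j}{p}-\frac{T_j(1-Z_j)}{1-p}\right].
$$

Up to scale, this is the Horvitz–Thompson estimate of the first stage among $i$'s peers.

Our strongest result uses one more condition.

**Assumption 2.3.** For every $i$, at least $\kappa d_i$ peers $j$ have the following property. Under each of $\nu_j^0$ and $\nu_j^1$, the law of $d_ia_{ij}T_j$ dominates $\kappa$ times Lebesgue measure on some interval of length $\kappa$.

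This condition is automatic, for some $\kappa$, when $Z_j\in[0,1]$, the reference densities are bounded below, and the $t_j$ share a Lipschitz constant. Indeed, by Assumption 2.2(i)–(ii), the function $d_ia_{ij}t_j$ has a range of length at least $\eta$ for at least $\eta d_i/A$ peers. By the Lipschitz property, every subset of this range has a preimage of at least proportional measure.

The condition can also hold with binary instruments. Suppose that $T_j=t_j(Z_j,e_j)$, where the shocks $e_j$ are independent of each other and of everything else and give $T_j$ a continuous component. We may then append $e_j$ to $Z_j$, with the same law under both reference densities. It cancels from (2.2), so it need not be observed.

We use a flat-top kernel (Politis and Romano, 1999), namely $K(x)=(2\pi)^{-1}\int\chi(\xi)e^{\mathrm i\xi x}d\xi$. Here $\chi$ is smooth and even, equals one on $[-1/2,1/2]$, and vanishes outside $[-1,1]$. Let

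$$
I_i(s)=\mathbf 1\{m_{i,0}<s<m_{i,1}\},\qquad
\mathcal S_i=\{s\in[0,1]:|s-m_{i,0}|\ge\eta,\ |s-m_{i,1}|\ge\eta\}.
$$

**Theorem 2.1.** Let Assumptions 2.1 and 2.2 hold.

**(i)** With $h_d=C/d$, for every $i$, $s\in\mathcal S_i$, and $h\in[h_d,1]$,

$$
\big|\mathbb E[W_iK_h(S_i-s)Y_i]-I_i(s)\theta_i(s)\big|\le Ch^\beta . \tag{2.3}
$$

**(ii)** If Assumption 2.3 also holds, then for every bounded measurable $f$ that vanishes outside $\mathcal S_i$,

$$
\Big|\mathbb E[W_if(S_i)]-\int_{m_{i,0}}^{m_{i,1}}f(x)\,dx\Big|\le Ce^{-cd}\sup|f| . \tag{2.4}
$$

Moreover, (2.3) then holds with $h_d=Ce^{-cd}$.

Inequality (2.4) is a total variation bound, and it holds agent by agent. Away from the endpoints, the weighted distribution of $S_i$ is Lebesgue measure on $[m_{i,0},m_{i,1}]$, whatever the functions $t_j$ are.

Suppose now that encouragement can move every agent's exposure across $s$:

$$
m_{i,0}+\eta\le s\le m_{i,1}-\eta\quad\text{for all }i. \tag{2.5}
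$$

This plays the role of the usual full-support condition, but a binary instrument can satisfy it. Averaging (2.3) at $h=h_d$ places $\theta(s)$ within $Cd^{-\beta}$ of an observable moment, and within $Ce^{-cd}$ under Assumption 2.3. (If $h_d>1$, these bounds are trivial.) The same holds after averaging over a *population*, by which we mean a distribution of the functions $(t_j,y_i)$ that is independent of the instruments. If (2.5) fails but $s\in\mathcal S_i$ for all $i$, then (2.3) recovers the contribution of the agents with $I_i(s)=1$, and setting $Y_i=1$ recovers their share.

**Remark 2.1 (Why the weight works).** Differentiating a product measure, as in Russo's (1981) formula, and using $\mathbb E_\tau\ell_j^\tau=0$ gives

$$
\frac{d}{d\tau}\mathbb E_\tau F(S_i)=\sum_{j\in\mathcal P_i}\mathbb E_\tau\big[\{F(S_i)-F(S_i-a_{ij}T_j)\}\ell_j^\tau\big]. \tag{2.6}
$$

With binary treatments and equal weights, take $F(x)=\mathbf 1\{x\ge s\}$, where $s$ is a multiple of $1/d_i$. The term in braces is $T_j\mathbf 1\{S_i=s\}$, so

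$$
d_i\,\mathbb E[W_i\mathbf 1\{S_i=s\}Y_i]=\theta_i(s)\,[\Pr\nolimits_1(S_i\ge s)-\Pr\nolimits_0(S_i\ge s)].
$$

This exact identity is the argument of Imbens and Angrist (1994) applied one peer at a time. With continuous treatments the exposure overshoots $s$ by an unobserved amount, and the identity fails. A Taylor expansion of (2.6) only gives an error of order $1/(dh)$. The proof of Theorem 2.1 instead deforms the integral over $\tau$ into the complex plane, where the cancellation appears as a residue.

**Remark 2.2 (Own treatment).** The proof conditions on $Z_i$, so it applies to $\varphi(Z_i,T_i)Y_i$ for any known bounded $\varphi$. Moments of this form can therefore be computed as if the exposure had been fixed at $s$. For a binary own treatment without defiers, the weights of Abadie (2003) then give the compliers' mean of $y_i(t,s)$ for $t=0,1$.

If the own treatment is itself an average over a second, disjoint set of instrumented units, as a city's unemployment rate may be, we can apply (2.2) to both sets, with the joint design density in the denominator. For outcomes that are Hölder in each argument, using (2.3) once in each argument then recovers the whole surface in $(t,s)$. An individual continuous treatment still needs assumptions of its own, as the case $d=1$ of the next theorem shows.

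To prove sharpness, we use the following *benchmark*. The weights equal $1/d$ and $Z_j\in[0,1]$. The density $\nu_j^0$ equals $3/2$ on $[0,1/2]$ and $1/2$ elsewhere, and $\nu_j^1(z)=\nu_j^0(1-z)$. We set $s=1/2$, $\eta=1/10$, and $\kappa=1/200$.

**Theorem 2.2.** In the benchmark, fix any $d\ge1$ and $\beta,L>0$. In each case below there are two populations that satisfy Assumption 2.2 and (2.5), have nondecreasing $t_j$, and generate the same distribution of outcomes and treatments at every value of the instruments.

**(i)** The $t_j$ depend only on $\mathbf 1\{Z_j>1/2\}$, and the two means of $\theta_i(s)$ differ by at least $cd^{-\beta}$.

**(ii)** The $t_j$ are $100$-Lipschitz, Assumption 2.3 holds, and the two means of $\theta_i(s)$ differ by at least $ce^{-Cd}$.

Hence the worst-case diameter of the identified set is of exact order $d^{-\beta}$ in general, and is $e^{-\Theta(d)}$ under Assumption 2.3.

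## 3 Estimation and Minimax Rates

The sample analogue of (2.3) is

$$
\widehat\theta(s)=\frac1N\sum_{i=1}^NW_iK_h(S_i-s)Y_i .
$$

Its precision depends on two features of the design. Let $\rho>0$ satisfy $\pi_i\ge\rho q_i$ for all $i$. Let $\Delta$ bound, for each $i$, the number of agents $k$, including $i$, for which $Z_{J_k}$ is not independent of $Z_{J_i}$. We call $n=\rho N/\Delta$ the effective sample size.

**Theorem 3.1.** Let Assumptions 2.1 and 2.2 and condition (2.5) hold, and let $h=\max\{n^{-1/(2\beta+1)},h_d\}\le1$. Then

$$
\big(\mathbb E|\widehat\theta(s)-\theta(s)|^2\big)^{1/2}\le Cn^{-\beta/(2\beta+1)}+
\begin{cases}Cd^{-\beta}&\text{in general},\\ Ce^{-cd}&\text{under Assumption 2.3.}\end{cases}
$$

No stationarity or mixing condition is imposed on the unobservables, and agents may have different degrees and weights.

**Remark 3.1 (Designs).** Independent instruments suffice for identification, but they make $\rho$ exponentially small in the degree. Two designs avoid this. In both, all peers share the same reference densities and $\nu_i$ is the low one.

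In a randomized saturation experiment on disjoint groups, each group draws $\tau$ uniformly and its members draw their instruments independently from $\nu_j^\tau$. We may take $\rho=\kappa$, and $n$ is of the order of the number of groups when group sizes are comparable.

In a connected network, we can use random local clustering in the manner of Ugander and Yin (2023). Let $\mathcal B_r(i)$ be the ball of radius $r$ in the undirected graph. Each member draws an independent uniform priority and an independent uniform $\tau$. Member $j$ then uses the $\tau$ of the highest-priority member of $\mathcal B_2(j)$. If the highest-priority member of $\mathcal B_3(i)$ lies in $\mathcal B_1(i)$, all of $J_i$ share one $\tau$. Hence we may take

$$
\rho=\kappa\min_i\frac{|\mathcal B_1(i)|}{|\mathcal B_3(i)|},\qquad \Delta=\max_i|\mathcal B_6(i)|.
$$

If $|\mathcal B_6(i)|=O(d)$, as in spatial networks of even density, then $n$ is of order $N/d$.

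**Theorem 3.2.** In the benchmark, let the sets $J_1,\dots,J_N$ be disjoint, with $N\ge C$. For every design and every estimator, the worst-case root mean squared error under Assumption 2.2 and (2.5) is at least $c(N^{-\beta/(2\beta+1)}+d^{-\beta})$. If Assumption 2.3 is also imposed, it is at least $c(N^{-\beta/(2\beta+1)}+e^{-Cd})$.

Here, drawing each $Z_{J_i}$ independently from $q_i$ gives $n=N$. The two theorems then match, apart from the constant in the exponent. Under Assumption 2.3, a number of peers of order $\log N$ is thus both necessary and sufficient to attain the rate of one-dimensional regression with an exogenous regressor.

## 4 Unknown Exposure and Interference in Take-Up

We now drop the outcome equation in (2.1), so that $S_i$ is only a summary chosen by the researcher. We also let treatments respond to other members' instruments.

**Assumption 4.1.** For all $i$: **(i)** $Y_i$ is an arbitrary function of all instruments in the network, with $|Y_i|\le L$. **(ii)** Each $T_j\in[0,1]$ depends only on the instruments in a known set $\mathcal N_j$ with $|\mathcal N_j|\le b$, and each member belongs to at most $b$ of the sets $\mathcal N_j$, $j\in\mathcal P_i$. **(iii)** The function $\mu_i(\tau)=\mathbb E_\tau S_i$ satisfies $\mu_i'\ge\eta$ on $[0,1]$.

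Here $J_i=\{i\}\cup\bigcup_{j\in\mathcal P_i}\mathcal N_j$, with reference densities chosen for all of its members. In (2.2) we use

$$
B_i^\tau=\sum_{j\in\mathcal P_i}a_{ij}T_j\sum_{k\in\mathcal N_j}\ell_k^\tau .
$$

In this section, $K$ is a Lipschitz probability density supported on $[-1,1]$. With $F(x)=\int_{-\infty}^xK_h(v-s)\,dv$, define $w_i(s)=\mathbb E_1F(S_i)-\mathbb E_0F(S_i)$ and

$$
\Gamma_i(G)=\int_0^1\mu_i'(\tau)\,\mathbb E_\tau[K_h(S_i-s)G]\,d\tau,\qquad
\bar y_i(s)=\frac{\Gamma_i(\mathbb E[Y_i\mid Z_{J_i}])}{\Gamma_i(1)},
$$

with $0/0=0$.

The ratio $\Gamma_i/\Gamma_i(1)$ is a probability distribution for the instruments. It does not depend on the outcome function, and it places $S_i$ within $h$ of $s$. Thus $\bar y_i(s)$ is $i$'s mean outcome under a randomized intervention that delivers an exposure near $s$. It is the counterpart, for continuous and self-selected treatments, of the expected potential outcome of Sävje (2024). If $Y_i=y_i(S_i)$ with $y_i$ Lipschitz and $\Gamma_i(1)>0$, then $\bar y_i(s)=y_i(s)+O(h)$.

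**Theorem 4.1.** Let Assumptions 2.1, 2.2(i), and 4.1 hold. For every $i$, $s$, and $h\in[d^{-1/2},1]$,

$$
\big|\mathbb E[W_iK_h(S_i-s)Y_i]-w_i(s)\bar y_i(s)\big|\le Cd^{-1/2}.
$$

If, in addition, (2.5) holds, $h\le\eta/2$, and $\Delta$ is defined using the pairs $(Z_{J_i},Y_i)$, then

$$
\mathbb E\Big|\widehat\theta(s)-\frac1N\sum_{i=1}^N\bar y_i(s)\Big|^2\le C\Big(\frac1d+\frac1{nh}\Big).
$$

The estimator does not use the true interference structure of the outcomes. Under (2.5), each agent receives the same weight at every $s$, so contrasts across exposure levels compare the same agents.

## 5 Conclusion

For an individual continuous treatment, instruments do not identify the average response unless heterogeneity is restricted. For an average of peers' treatments, one observable weight replaces such restrictions, with an error that is exponentially small in the number of peers when treatments have a continuous component. We showed that this order is unavoidable, derived minimax rates, and characterized the estimand under a misspecified exposure.

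Several questions remain. We have not optimized the constants, so the theorems do not say how many peers suffice in a given application. The estimation results take the distribution of the instruments as known. With interference in take-up, we have proved only an error of order $d^{-1/2}$, which may not be sharp.

## References

Abadie, A. (2003). Semiparametric instrumental variable estimation of treatment response models. *Journal of Econometrics* 113.

Chen, L. and Y. Sasaki (2025). Heterogeneous effects of endogenous treatments with interference and spillovers in a large network. arXiv:2512.14515.

D'Haultfœuille, X. and P. Février (2015). Identification of nonseparable triangular models with discrete instruments. *Econometrica* 83.

DiTraglia, F., C. García-Jimeno, R. O'Keeffe-O'Donovan, and A. Sánchez-Becerra (2023). Identifying causal effects in experiments with spillovers and non-compliance. *Journal of Econometrics* 235.

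Hoderlein, S., H. Holzmann, M. Kasy, and A. Meister (2017). Corrigendum: Instrumental variables with unrestricted heterogeneity and continuous treatment. *Review of Economic Studies* 84.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *Journal of the American Statistical Association* 58.

Hörmander, L. (1983). *The Analysis of Linear Partial Differential Operators I*. Springer.

Hoshino, T. (2021). Estimating a continuous treatment model with spillovers: A control function approach. arXiv:2112.15114.

Hoshino, T. and T. Yanagi (2024). Causal inference with noncompliance and unknown interference. *Journal of the American Statistical Association* 119.

Imai, K., Z. Jiang, and A. Malani (2021). Causal inference with interference and noncompliance in two-stage randomized experiments. *Journal of the American Statistical Association* 116.

Imbens, G. and J. Angrist (1994). Identification and estimation of local average treatment effects. *Econometrica* 62.

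Imbens, G. and W. Newey (2009). Identification and estimation of triangular simultaneous equations models without additivity. *Econometrica* 77.

Kang, H. and G. Imbens (2016). Peer encouragement designs in causal inference with partial interference and identification of local average network effects. arXiv:1609.04464.

Kasy, M. (2011). Identification in triangular systems using control functions. *Econometric Theory* 27.

Kasy, M. (2014). Instrumental variables with unrestricted heterogeneity and continuous treatment. *Review of Economic Studies* 81.

Politis, D. and J. Romano (1999). Multivariate density estimation with general flat-top kernels of infinite order. *Journal of Multivariate Analysis* 68.

Russo, L. (1981). On the critical percolation probabilities. *Zeitschrift für Wahrscheinlichkeitstheorie und verwandte Gebiete* 56.

Sävje, F. (2024). Causal inference with misspecified exposure mappings: Separating definitions and assumptions. *Biometrika* 111.

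Torgovitsky, A. (2015). Identification of nonseparable models using instruments with small support. *Econometrica* 83.

Tsybakov, A. (2009). *Introduction to Nonparametric Estimation*. Springer.

Ugander, J. and H. Yin (2023). Randomized graph cluster randomization. *Journal of Causal Inference* 11.

Vazquez-Bare, G. (2023). Causal spillover effects using instrumental variables. *Journal of the American Statistical Association* 118.

Wu, H. (2025). Unobserved heterogeneous spillover effects in instrumental variable models. arXiv:2511.22643.

## A Appendix: Notations and Definitions

Fix an agent, drop her index, and write $d$ for her degree. This is harmless because all upper bounds improve as the degree grows. Set

$$
a=A/d,\qquad c_0=\eta/10,\qquad u_0=c_0/(2a),\qquad h_0=1/u_0 .
$$

Assumption 2.2(ii) implies $\eta\le1/2$, so $c_0\le1/20$. Note that $u_0$ is a constant multiple of $d$.

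Let $P_j^\tau$ be the law of $X_j=a_jT_j\in[0,a_j]$ under $\nu_j^\tau$, and let $\delta_j=\mathbb E_1X_j-\mathbb E_0X_j$. Then

$$
|\delta_j|\le a_j,\qquad \sum_j\delta_j\ge2\eta,\qquad \sum_ja_j^2\le a.
$$

For $\lambda\in\mathbb C$, put $M_j^\tau(\lambda)=\mathbb E_\tau e^{\lambda X_j}$ and $M^\tau=\prod_jM_j^\tau$.

Define a probability measure $Q$ and a signed measure $\omega$ on $[0,1]$ by

$$
Q(f)=\int_0^1\mathbb E_\tau f(S)\,d\tau,\qquad
\omega(f)=\mathbb E[Wf(S)]=\int_0^1\mathbb E_\tau[B^\tau f(S)]\,d\tau .
$$

Since $|\ell_j^\tau|\le1/\kappa$, we have $|B^\tau|\le1/\kappa$ and $|\omega|\le Q/\kappa$. By independence under $\nu^\tau$,

$$
\omega=\int_0^1\sum_j\big[x\,(P_j^1-P_j^0)(dx)\big]*\Big(\mathop{*}_{k\ne j}P_k^\tau\Big)\,d\tau . \tag{A.1}
$$

Finally, let

$$
\varepsilon(h)=\sup\Big\{\frac{|M^z(u+\mathrm i\xi)|}{M^z(u)}:\ z\in\{0,1\},\ |u|\le u_0,\ |\xi|\ge\frac1{2h}\Big\}\le1 .
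$$

## B Appendix: Proofs

Assumptions 2.1 and 2.2(i)–(ii) are maintained in Lemmas B.1–B.4.

**Lemma B.1.** There are entire functions $\Phi_0,\Phi_1,R$ such that

$$
\int e^{\lambda x}\omega(dx)=\frac{\Phi_1(\lambda)-\Phi_0(\lambda)}{\lambda}+R(\lambda)
$$

and $\Phi_0(0)=\Phi_1(0)=1+O(e^{-cd})$. For $|\lambda|\le2u_0$, they satisfy

$$
|\Phi_z(\lambda)|\le C|M^z(\lambda)|,\qquad |R(\lambda)|\le Ce^{-cd}\sup_{\tau\in[0,1]}|M^\tau(\lambda)| .
$$

*Proof.* Let $\psi_j=M_j^1-M_j^0$ and $\gamma_j(\lambda)=\psi_j(\lambda)/\lambda$. The function $\gamma_j$ is entire, with $\gamma_j(0)=\delta_j$. By (A.1), $\int e^{\lambda x}\omega(dx)=\int_0^1H(\tau,\lambda)\,d\tau$, where

$$
H(\tau,\lambda)=\sum_j\psi_j'(\lambda)\prod_{k\ne j}\big(M_k^0(\lambda)+\tau\psi_k(\lambda)\big).
$$

This is a polynomial in $\tau$. For $\lambda\ne0$ and $r_0=2u_0$, we may therefore integrate along the polygonal path $0\to-r_0/\lambda\to1-r_0/\lambda\to1$. This gives the decomposition, with

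$$
\Phi_z(\lambda)=\int_0^{r_0}H(z-r/\lambda,\lambda)\,dr,\qquad
R(\lambda)=\int_0^1H(\tau-r_0/\lambda,\lambda)\,d\tau .
$$

These functions are entire because

$$
H(\tau-r/\lambda,\lambda)=\sum_j\psi_j'\prod_{k\ne j}(M_k^\tau-r\gamma_k). \tag{B.1}
$$

At $\lambda=0$, the right side equals $-\frac{d}{dr}\prod_k(1-r\delta_k)$. Hence

$$
\Phi_0(0)=\Phi_1(0)=1-\prod_k(1-r_0\delta_k). \tag{B.2}
$$

Now let $|\lambda|\le2u_0$, $\tau\in[0,1]$, and $r\in[0,r_0]$, so that $a|\lambda|\le c_0$ and $ar\le c_0$. Taylor's formula gives

$$
|M_k^\tau-1|\le2a_k|\lambda|\le\tfrac12,\qquad
|\gamma_k-\delta_k|\le2a_k^2|\lambda|,\qquad |\psi_k'|\le3a_k .
$$

Thus $v_k=\gamma_k/M_k^\tau$ satisfies $|v_k-\delta_k|\le8c_0a_k$ and $|v_k|\le2a_k$. Since $|1-rv|^2\le\exp(-2r\operatorname{Re}v+r^2|v|^2)$, we obtain

$$
|1-rv_k|\le\exp(-r\delta_k+8c_0ra_k+2r^2a_k^2)\le\exp\{-r(\delta_k-\eta a_k)\}.
$$

The product of these bounds over all $k$ is at most $e^{-\eta r}$. Omitting one factor multiplies it by at most $e^{c_0}$. By (B.1),

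$$
|H(\tau-r/\lambda,\lambda)|\le Ce^{-\eta r}|M^\tau(\lambda)| .
$$

Integrating over $r$ bounds $\Phi_z$, and setting $r=r_0$ bounds $R$. The same product bound at $\lambda=0$ shows that the product in (B.2) is $O(e^{-cd})$. ∎

**Lemma B.2.** Let $g(x)=(2\pi)^{-1}\int\hat g(\xi)e^{\mathrm i\xi x}d\xi$, where $\hat g$ is smooth, constant on $[-1/2,1/2]$, and zero outside $[-1,1]$. For every integer $m\ge0$, $s\in\mathcal S$, and $h\in[h_0,1]$,

$$
\big|\omega(g_h(\cdot-s))-\hat g(0)I(s)\big|\le C_{g,m}\big(\varepsilon(h)h^{m+1}+e^{-cd}\big).
$$

*Proof.* Constants in this proof may depend on $g$ and $m$. Put $F_z(\lambda)=e^{-\lambda s}\Phi_z(\lambda)$. By Fourier inversion and Lemma B.1,

$$
\omega(g_h(\cdot-s))=V_1-V_0+O(u_0e^{-cd}),\qquad
V_z=\frac1{2\pi}\,\mathrm{p.v.}\!\int\hat g(h\xi)\frac{F_z(\mathrm i\xi)}{\mathrm i\xi}\,d\xi .
$$

Let $\sigma_z$ be the sign of $s-m_z$. Hoeffding's (1963) lemma gives $M^z(u)\le\exp(um_z+u^2a/8)$ for real $u$. Since $|s-m_z|\ge\eta$, for $0\le u\le u_0$ and $|\xi|\le1/h\le u_0$ we have

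$$
|F_z(\sigma_zu+\mathrm i\xi)|\le Ce^{-\eta u/2}. \tag{B.3}
$$

When $|\xi|\ge1/(2h)$, the right side may be multiplied by $\varepsilon(h)$.

We move the line of integration in the direction $\sigma_z$, using an almost analytic extension of $\hat g$ (see Hörmander, 1983, Section 3.1). For $0<|u|\le u_0$, define

$$
G(u,\xi)=\sum_{l=0}^m\hat g^{(l)}(h\xi)\frac{(-\mathrm ihu)^l}{l!},\qquad
D_z(u)=\frac1{2\pi}\int G(u,\xi)\frac{F_z(u+\mathrm i\xi)}{u+\mathrm i\xi}\,d\xi .
$$

On holomorphic functions of $u+\mathrm i\xi$, we have $\partial_u=-\mathrm i\partial_\xi$. After integration by parts, the sum $\partial_uG+\mathrm i\partial_\xi G$ telescopes, leaving

$$
D_z'(u)=\frac{\mathrm ih(-\mathrm ihu)^m}{2\pi\,m!}\int\hat g^{(m+1)}(h\xi)\frac{F_z(u+\mathrm i\xi)}{u+\mathrm i\xi}\,d\xi .
$$

The integrand vanishes unless $1/(2h)\le|\xi|\le1/h$. By (B.3), for $0<u\le u_0$,

$$
|D_z'(\sigma_zu)|\le C\varepsilon(h)h^{m+1}u^me^{-\eta u/2},\qquad
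|D_z(\sigma_zu_0)|\le C(1+u_0)^me^{-\eta u_0/2}.
$$

It follows that $\lim_{u\downarrow0}D_z(\sigma_zu)=O(\varepsilon(h)h^{m+1}+e^{-cd})$.

On the other hand, as $u\downarrow0$, the function $1/(\pm u+\mathrm i\xi)$ converges as a distribution to $\mathrm{p.v.}\,1/(\mathrm i\xi)$ plus a point mass $\pm\pi$ at zero. The same limit therefore equals $V_z+\sigma_z\hat g(0)\Phi_z(0)/2$. We conclude that

$$
V_1-V_0=\hat g(0)\Phi_0(0)\frac{\sigma_0-\sigma_1}{2}+O(\varepsilon(h)h^{m+1}+e^{-cd}).
$$

Finally, $(\sigma_0-\sigma_1)/2=I(s)$ and $\Phi_0(0)=1+O(e^{-cd})$. ∎

**Lemma B.3.** For all $x$ and all $h\ge h_0$, we have $Q([x-h,x+h])\le Ch$.

*Proof.* Let $F$ have derivative $F'(v)=e^{-|v-x|/h}$, so that its total increase is $2h$. For $0\le e\le a_j$, we have $e/h\le c_0/2$. Hence $F'(v+e)$ and $F'(v)$ differ by at most $c_0$ times either one, and

$$
|F(v+e)-F(v)-eF'(v)|\le c_0a_jF'(v).
$$

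Write $S_{-j}=S-X_j$. The $j$-th term of (2.6) equals

$$
\mathbb E_\tau\int\{F(S_{-j}+e)-F(S_{-j})\}\,(P_j^1-P_j^0)(de).
$$

It is at least $(\delta_j-2c_0a_j)\mathbb E_\tau F'(S_{-j})$, and hence at least $(\delta_j-4c_0a_j)\mathbb E_\tau F'(S)$. Summing over $j$ gives $\frac d{d\tau}\mathbb E_\tau F(S)\ge\eta\,\mathbb E_\tau F'(S)$. Therefore $Q(F')\le2h/\eta$. The claim follows because $F'$ is bounded below on $[x-h,x+h]$ by $\exp(-1)$. ∎

**Lemma B.4.** Under Assumption 2.3, $\varepsilon(h_0)\le Ce^{-cd}$. Moreover, both $\omega-\omega*K_{h_0}$ and $Q-Q*K_{h_0}$ have total variation at most $Ce^{-cd}$ on $[0,1]$.

*Proof.* The claims are trivial for bounded $d$, so let $d$ be large. Put $p=\kappa^2/2$. For each peer covered by Assumption 2.3 and each $\tau$, we have $P_j^\tau\ge pU$, where $U$ is uniform on an interval of length $\kappa/d$. Its characteristic function has modulus

$$
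\phi(\xi)=\left|\frac{\sin(\kappa\xi/2d)}{\kappa\xi/2d}\right|,
$$

which is at most $1-c$ for $|\xi|\ge1/(2h_0)$.

For $|u|\le u_0$, the law $e^{ux}P_j^z(dx)/M_j^z(u)$ dominates $(p/2)U$. Its characteristic function therefore has modulus at most $1-(p/2)(1-\phi(\xi))$. Multiplying over at least $\kappa d$ peers proves the first claim.

Next, write $P_j^\tau=pU+(1-p)\widetilde P_j^\tau$ for these peers. Expand the convolution of the $P_k^\tau$, taken over all $k$ or over all $k\ne j$. By Hoeffding's binomial tail bound, the terms with fewer than $k_0=\lceil p\kappa d/4\rceil$ uniform factors have total mass at most $Ce^{-cd}$. The remaining terms have a combined Fourier transform bounded by $\phi^{k_0}$.

The total variations of the measures $x(P_j^1-P_j^0)$ sum to at most two. By (A.1), we can thus write $\omega=\omega'+\omega''$ with $\|\omega''\|_{TV}\le Ce^{-cd}$ and $|\widehat{\omega'}|\le2\phi^{k_0}$. The measure $\omega'-\omega'*K_{h_0}$ has a density bounded by

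$$
C\int_{|\xi|\ge1/(2h_0)}\phi^{k_0}\le C(1-c)^{k_0-2}\int\phi^2\le Ce^{-cd}.
$$

Also, $\|\omega''-\omega''*K_{h_0}\|_{TV}\le(1+\|K\|_1)\|\omega''\|_{TV}$. This proves the claim for $\omega$. The argument for $Q$ is the same, using the convolution over all peers. ∎

**Proof of Theorem 2.1**

Under every $\nu^\tau$, the agent's own instrument has density $\nu_i$ and is independent of her peers' instruments. Conditioning on it, it suffices to prove

$$
\big|\omega(K_h(\cdot-s)y)-I(s)y(s)\big|\le Ch^\beta\quad\text{for all }y\in\mathcal H(\beta,L).
$$

The kernel $K$ decays faster than any power. Summing over intervals of length $h$ shows that, whenever $\sup_xQ([x-h,x+h])\le Ch$,

$$
\int|K_h(x-s)|\,(h^\beta+|x-s|^\beta)\,Q(dx)\le Ch^\beta,\qquad
\int K_h(x-s)^2\,Q(dx)\le C/h . \tag{B.4}
$$

(i) Let $h\in[h_0,1]$. Write $y$ as its Taylor polynomial of degree $\lceil\beta\rceil-1$ at $s$, plus a remainder bounded by $L|x-s|^\beta$. The remainder contributes $O(h^\beta)$ by Lemma B.3, (B.4), and $|\omega|\le Q/\kappa$.

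The term of degree $l$ contributes $y^{(l)}(s)h^l\omega(g_h(\cdot-s))/l!$, where $g(x)=x^lK(x)$. Here $\hat g=\mathrm i^l\chi^{(l)}$ satisfies the conditions of Lemma B.2, with $\hat g(0)=\mathbf 1\{l=0\}$. Apply that lemma with $m\ge\beta$, and note that $e^{-cd}\le Ch_0^\beta$. This proves (i).

(ii) Inequality (2.4) is trivial for bounded $d$. By choosing the constant in $h_d$ large, we may therefore assume that $h_0\le1$. Lemmas B.2 and B.4 give $(\omega*K_{h_0})(x)=I(x)+O(e^{-cd})$ uniformly on $\mathcal S$. The total variation bound in Lemma B.4 then gives (2.4).

It remains to treat $e^{-c_1d}\le h<h_0$, for a small $c_1>0$. By Lemma B.3 and (B.4), the density $Q*K_{h_0}$ is bounded. Lemma B.4 then gives $Q([x-h,x+h])\le Ch+Ce^{-cd}\le Ch$. So (B.4) holds, and the region $|x-s|>\eta/2$ contributes $O(h^\beta)$.

On the remaining region, $I(x)=I(s)$. Applying (2.4) with $\eta/2$ in place of $\eta$, its contribution is

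$$
I(s)\int_{\{x\in[0,1]:\,|x-s|\le\eta/2\}}K_h(x-s)y(x)\,dx+O(e^{-cd}/h).
$$

If $I(s)=1$, the whole interval $[s-\eta/2,s+\eta/2]$ lies in $[0,1]$. The integral is then $y(s)+O(h^\beta)$, because $K$ integrates to one, has vanishing moments of all positive orders, and decays rapidly. Finally, $e^{-cd}/h\le h^\beta$ if $c_1\le c/(1+\beta)$. ∎

**Proof of Theorem 2.2**

We let outcomes be free of the own treatment. Call a nondecreasing function $t:[0,1]\to[0,1]$ *admissible* if $t\le0.05$ on $[0,0.45]$ and $t\ge0.9$ on $[0.55,1]$. If all peers have admissible functions, then

$$
m_0\le0.05(0.675)+0.325<0.4,\qquad m_1\ge0.9(0.675)>0.6,
$$

so (2.5) holds.

Choose $r\in[0.9,1]$ with $\sin^2(\pi d/2r)\ge c$. For $d\ge18$ this quantity can be made equal to one, and for each smaller $d$ it can be made positive. Let

$$
y^*(x)=c_2d^{-\beta}\sin^2(\pi dx/r).
$$

For small $c_2$, this function belongs to $\mathcal H(\beta,L)$. It vanishes at all multiples of $r/d$, and $y^*(1/2)\ge cd^{-\beta}$.

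(i) Take $t_j(z)=r\mathbf 1\{z>1/2\}$. The response functions $0$ and $y^*$ then generate identical data.

(ii) We first construct a finite signed measure $\Lambda$ of total mass one on admissible $100$-Lipschitz functions such that, for every $z$, the image of $\Lambda$ under $t\mapsto t(z)$ is concentrated on $\{0,r\}$.

Let $v=0.01$, and let $f$ be a smooth probability density supported on $[0.49,0.51]$. Define increasing functions of $x\in[0,1]$ by

$$
\zeta^1_w(x)=w+vx,\qquad \zeta^2_w(x)=w+2vx,\qquad \zeta^3_{w,e}(x)=w+2v(x-e).
$$

Let $\zeta^4_{w,e}(x)$ equal $\zeta^3_{w,e}(x)$ for $x\le e$ and $w+v(x-e)$ for $x>e$. For $w$ in the support of $f$ and $e\in[0,1]$, all four take values in $[0.45,0.55]$ and have slopes $v$ or $2v$.

Each such $\zeta$ defines the function

$$
t_\zeta(z)=r\,\mathrm{Leb}\{x\in[0,1]:\zeta(x)\le z\}.
$$

It is admissible and $100$-Lipschitz, with range $[0,r]$. Since the reference densities are at least $1/2$, Assumption 2.3 holds. Writing $[\zeta]$ for the point mass at $t_\zeta$, set

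$$
\Lambda=\int f(w)\big(2[\zeta^1_w]-[\zeta^2_w]\big)\,dw+\int_0^1\!\!\int2vf'(w)\big([\zeta^4_{w,e}]-[\zeta^3_{w,e}]\big)\,dw\,de .
$$

Its total mass is one, and its total variation $\|\Lambda\|$ is an absolute constant. Under $\Lambda$, the signed density of $\zeta(x)$ at $z$ is

$$
2f(z-vx)-f(z-2vx)+\int_0^x2v\big[f'(z-v(x-e))-f'(z-2v(x-e))\big]\,de=f(z).
$$

For $x\in(0,1]$, we have $t_\zeta(z)\ge rx$ if and only if $\zeta(x)\le z$. Hence $\Lambda\{t(z)\ge rx\}$ does not depend on $x\in(0,1]$. The image measure therefore vanishes on $(0,r)$, as required.

Now draw $t_1,\dots,t_d$ independently from $|\Lambda|/\|\Lambda\|$. Let $\sigma$ be the product of their signs under the Jordan decomposition of $\Lambda$. In population $\pm$, set $y=y^*$ if $\sigma=\pm1$, and $y=0$ otherwise.

Fix the instruments and a bounded function $G$ of the treatments and the outcome. The difference between its expectations in the two populations is

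$$
\|\Lambda\|^{-d}\int\big[G(T,y^*(S))-G(T,0)\big]\,d\Lambda^{\otimes d}.
$$

The integrand depends only on $T=(t_j(z_j))_j$ and vanishes on $\{0,r\}^d$, where the image of $\Lambda^{\otimes d}$ is concentrated. So the difference is zero, and the populations are observationally equivalent. Their means of $y(1/2)$ differ by $\|\Lambda\|^{-d}y^*(1/2)\ge ce^{-Cd}$. ∎

**Proof of Theorem 3.1**

By Theorem 2.1, the bias is at most $Ch^\beta$. We have $|W_i|\le q_i/(\kappa\pi_i)$ and $q_i/\pi_i\le1/\rho$. By (B.4), which was verified above for all $h\in[h_d,1]$,

$$
\mathbb E[(W_iK_h(S_i-s)Y_i)^2]\le\frac{L^2}{\kappa^2\rho}\int K_h(x-s)^2\,Q(dx)\le\frac C{\rho h}. \tag{B.5}
$$

Each summand of $\widehat\theta(s)$ is correlated with at most $\Delta$ summands. The variance is therefore at most $C\Delta/(\rho Nh)=C/(nh)$. Substituting the value of $h$ completes the proof. ∎

**Proof of Theorem 3.2**

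We first use Le Cam's two-point method (Tsybakov, 2009, Chapter 2). Let $t^*$ be zero on $[0,0.45]$, equal to $0.9$ on $[0.55,1]$, and linear in between. Give every peer of agent $i$ the function $t^*+U_i$, where the $U_i$ are independent and uniform on $[0,0.05]$. These functions are admissible and satisfy Assumption 2.3. Given the instruments, $S_i$ has a density bounded by $20$.

Let $e_i$ be independent with density $(2/L)\cos^2(\pi e/L)$ on $[-L/2,L/2]$. Let $\varphi$ be smooth and supported on $[-1,1]$, with $\varphi(0)=1$. For $\vartheta\in\{0,1\}$ and $h=N^{-1/(2\beta+1)}$, set

$$
y_i(t,x)=e_i+\vartheta c_3h^\beta\varphi((x-s)/h).
$$

This belongs to $\mathcal H(\beta,L)$ for small $c_3$.

The square root of the density of $e_i$ is Lipschitz. Hence the squared Hellinger distance between the two data distributions is at most

$$
Cc_3^2h^{2\beta}\sum_i\Pr(|S_i-s|\le h)\le Cc_3^2 .
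$$

For small $c_3$, their total variation distance is at most $1/4$.

The target is $\bar e+\vartheta c_3h^\beta$, where $\bar e$ is the mean of the $e_i$. For $N\ge C$, we have $\Pr(|\bar e|>c_3h^\beta/4)\le1/8$. The test that compares an estimator with $c_3h^\beta/2$ errs with probability at least $3/8$ under one value of $\vartheta$. Under that value, the estimation error is at least $c_3h^\beta/4$ with probability at least $1/4$. This gives the lower bound $cN^{-\beta/(2\beta+1)}$.

Next, draw the agents independently from either population in Theorem 2.2, and let $D$ be the gap between the two population means. The data have the same law in both cases. In each, the expected distance of $\theta(s)$ from its mean is at most $LN^{-1/2}$. The worst-case error is thus at least $D/2-LN^{-1/2}$.

If $D\ge4LN^{-1/2}$, this is at least $D/4$. Otherwise $D\le4LN^{-\beta/(2\beta+1)}$, and the first bound already exceeds $cD$. ∎

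**Proof of Theorem 4.1**

Under $\nu^\tau$, both $S$ and $B^\tau$ are sums of $d$ terms of size $O(1/d)$, with a dependency graph of degree at most $b^2$. Their variances are therefore $O(d^{-1})$, and their fourth central moments are $O(d^{-2})$.

Let $p(\tau)=\Pr_\tau(|S-s|\le(1+bA)h)$. Since $h\ge d^{-1/2}$, Markov's inequality gives

$$
p(\tau)\le C\min\{1,\ h^4/(\mu(\tau)-s)^4\}.
$$

Changing variables to $\mu(\tau)$ and using $\mu'\ge\eta$, we obtain

$$
\int_0^1p(\tau)\,d\tau\le\int_0^1p(\tau)^{1/2}\,d\tau\le Ch . \tag{B.6}
$$

Differentiating the product measure gives $\mathbb E_\tau B^\tau=\mu'(\tau)$. For any bounded function $G$ of $Z_J$, the Cauchy–Schwarz inequality and (B.6) yield

$$
\big|\mathbb E[WK_h(S-s)G]-\Gamma(G)\big|\le\frac{C\sup|G|}{h\sqrt d}\int_0^1p(\tau)^{1/2}d\tau\le\frac{C\sup|G|}{\sqrt d}. \tag{B.7}
$$

Let $R_k=\sum_{j\in\mathcal P:\,k\in\mathcal N_j}a_jT_j$. Then $0\le R_k\le bA/d$, at most $bd$ of the $R_k$ can be nonzero, and $B^\tau=\sum_kR_k\ell_k^\tau$. Since $S-R_k$ does not depend on $Z_k$,

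$$
\frac d{d\tau}\mathbb E_\tau F(S)=\sum_k\mathbb E_\tau[\{F(S)-F(S-R_k)\}\ell_k^\tau]
=\mathbb E_\tau[B^\tau K_h(S-s)]+O\Big(\frac{p(\tau)}{dh^2}\Big).
$$

The last step uses the facts that $F'=K_h(\cdot-s)$ has Lipschitz constant $C/h^2$ and vanishes outside $[s-h,s+h]$.

Integrating over $\tau$ and using (B.6) gives $|w(s)-\mathbb E[WK_h(S-s)]|\le C/(dh)\le Cd^{-1/2}$. With (B.7) for $G=1$, this shows that $|w(s)-\Gamma(1)|\le Cd^{-1/2}$. Now apply (B.7) to $G=\mathbb E[Y\mid Z_J]$, for which $\Gamma(G)=\Gamma(1)\bar y(s)$ and $|\bar y(s)|\le L$. This proves the first claim.

Under (2.5) and $h\le\eta/2$, Chebyshev's inequality gives $w(s)=1+O(1/d)$. The bias of $\widehat\theta(s)$ is therefore $O(d^{-1/2})$. Finally, $|W|\le bq/(\kappa\pi)$, and (B.6) gives $\int K_h(x-s)^2Q(dx)\le C/h$. The calculation in (B.5) then bounds the variance by $C/(nh)$. ∎
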